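\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[Fractional primitive equations: a short proof]{A short proof of global well-posedness for the 2D primitive equations with fractional horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\HH{\mathsf{H}}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}
\def\dxdz{\,\dd x\dd z}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short, self-contained proof of the theorem of Tan and Ye on global strong solutions of the two-dimensional primitive equations with horizontal dissipation of order $\alpha$. The proof works for every $\alpha\in(1,2]$, with the same initial data. Because the hydrostatic vorticity is bounded, the momentum equation is a fractional heat equation whose forcing is at most linear in $\|\pa_xu\|_{L^\infty}$. Duhamel's formula therefore gives a Lipschitz bound on $u$ directly, and the energy estimates then close without iteration or frequency decomposition.
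\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Large-scale flows in the ocean and the atmosphere are commonly described by the primitive equations, in which hydrostatic balance replaces the vertical momentum equation. We study the two-dimensional model whose only dissipation is horizontal and of fractional order:
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\pa_t u+u\pa_xu+w\pa_zu+\pa_xp+\nu\Lambda^\alpha u=0,\\[3pt]
\pa_xu+\pa_zw=0,\\[3pt]
\pa_zp=0.
\end{array}\right.
\end{equation}
The domain is the channel $\Omega\triangleq\T\times[0,1]$ with $\T=\R/\mathbb Z$, the viscosity $\nu$ is positive, and $\Lambda\triangleq(-\pa_x^2)^{1/2}$. We prescribe $w=0$ at $z=0,1$, and an initial velocity $u_0$ in
\[
\HH\triangleq\Big\{f\in L^2(\Omega):\ \int_0^1f(x,z)\,\dd z=0\ \text{ for a.e. }x\in\T\Big\}.
\]
The vertical velocity and the hydrostatic vorticity are then
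\[
w=w[u]\triangleq-\int_0^z\pa_xu(x,\zeta,t)\,\dd\zeta,\qquad \omega\triangleq\pa_zu .
\]
The horizontal derivative lost in $w$ is the main difficulty of the problem.

\vskip 1em
The viscous theory goes back to Lions, Temam and Wang \cite{LTW}. Global strong solutions in three dimensions were obtained by Cao and Titi \cite{CT}, and with horizontal viscosity alone by Cao, Li and Titi \cite{CLT}. Without viscosity, the equations are ill-posed in Sobolev spaces \cite{HN,Ren}, and smooth solutions can blow up \cite{CINT}.

Abdo, Lin and Tan \cite{ALT} introduced \eqref{eq:main} and showed that $\alpha=1$ is the threshold for local well-posedness. They proved that the condition
\begin{equation}\label{eq:BKM}
\int_0^T\|\Lambda^{\frac{3-\alpha}2}\omega(t)\|_{L^2}^2\,\dd t<\infty
\end{equation}
gives continuation and uniqueness, and verified it for large data when $\alpha\geq\frac65$. Tan and Ye \cite{TY} reached $\alpha\ge\alpha_0\approx1.1108$ by improving the estimates for $u$ and $\omega$ in turn. Recently, Lin and Tan \cite{LT} reached every $\alpha>1$ for more regular data, with $\Lambda^\alpha u_0$ and $\Lambda^{\alpha/2}\omega_0$ in $L^2$. Their key step is a trilinear estimate, proved by means of Bony's decomposition and an endpoint Kato--Ponce commutator inequality. Both \cite{TY} and \cite{LT} conclude by invoking the theory of \cite{ALT}.

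\vskip 1em
The purpose of this paper is to prove the main theorem of \cite{TY} by elementary means, without using any result of these three papers. For $s\in\R$, let $X^s$ be the horizontal Sobolev space with norm $\|f\|_s\triangleq\|(1+\Lambda^2)^{s/2}f\|_{L^2(\Omega)}$, and let
\[
E^s\triangleq L^\infty(0,T;X^s)\cap L^2(0,T;X^{s+\frac\alpha2}).
\]

\begin{theorem}\label{thm:GWP}
Let $T>0$, $\alpha\in(1,2]$, and
\begin{equation}\label{eq:exponents}
\rho\triangleq\frac{3-2\alpha}2,\qquad \max\Big\{\frac\alpha2,\,4-3\alpha\Big\}\le\delta\le1 .
\end{equation}
Suppose that
\begin{equation}\label{eq:init}
u_0\in\HH\cap X^\delta,\qquad \omega_0\triangleq\pa_zu_0\in L^\infty(\Omega)\cap X^\rho,\qquad \pa_z\omega_0\in L^2(\Omega).
\end{equation}
Then \eqref{eq:main} has exactly one strong solution on $[0,T]$ with initial value $u_0$. It satisfies
\begin{equation}\label{eq:sol}
u\in C([0,T];\HH)\cap E^\delta,\qquad \omega\in L^\infty(\Omega\times(0,T))\cap E^\rho,\qquad \pa_z\omega\in E^0,
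\end{equation}
and, in addition, $\pa_xu\in L^1(0,T;L^\infty(\Omega))$.
\end{theorem}

\begin{remark}
As in \cite{ALT,TY}, a \emph{strong solution} is a distributional solution such that
\[
u\in C([0,T];\HH)\cap E^{\frac\alpha2},\qquad \omega\in L^\infty(\Omega\times(0,T))\cap E^0 .
\]
Uniqueness holds in this whole class.
\end{remark}

\begin{remark}
Theorem 1.1 of \cite{TY} is the case $\alpha\in[\alpha_0,2]$ and $\delta=\delta_m\triangleq\max\{\frac\alpha2,d\}$, where $d\triangleq\frac{2(3-\alpha-\alpha^2)}{3-\alpha}$. This value of $\delta$ satisfies \eqref{eq:exponents} for all $\alpha\in(1,2]$. Indeed,
\[
1-d=\frac{(\alpha-1)(2\alpha+3)}{3-\alpha},\qquad d-(4-3\alpha)=\frac{(\alpha-1)(6-5\alpha)}{3-\alpha},
\]
and $\frac\alpha2\ge4-3\alpha$ when $\alpha\ge\frac65$. In particular, the smallness assumption in \cite[Theorem 1.2]{TY} can be dropped when $\alpha>1$. We do not treat $\alpha=1$.
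\end{remark}

The idea of the proof is to estimate $\pa_xu$ first, and to do so in $L^\infty$. The maximum principle bounds $\omega$, and hence $u$. It follows that
\[
|u\pa_xu+w\omega+\pa_xp|\le C\|\omega_0\|_{L^\infty}\|\pa_xu\|_{L^\infty}.
\]
The semigroup $e^{-\nu t\Lambda^\alpha}$ recovers one horizontal derivative at the cost of a factor $t^{-1/\alpha}$, which is integrable at $t=0$ precisely when $\alpha>1$. So $\|\pa_xu\|_{L^\infty}$ obeys a \emph{linear} integral inequality, and it is integrable in time. This disposes of the term $\int\pa_xu\,(\pa_z\omega)^2$, which is responsible for the threshold $\alpha_0$ in \cite{TY}. For smooth data, the same idea gives global regularity by estimates in the maximum norm alone (Lemma \ref{lem:smooth}). It then remains to propagate the two fractional norms in \eqref{eq:init}, and one computation with second differences handles both.

Several of the techniques are borrowed. Duhamel estimates in $L^\infty$ are familiar for fractional conservation laws \cite{DGV}, and were used for the fully viscous primitive equations in \cite{GGHHK}. The velocity estimate in Lemma \ref{lem:frac} is a variant of the trilinear estimate of Lin and Tan \cite{LT}; our proof replaces paraproducts by increments, in the spirit of \cite{CET}. Lemma \ref{lem:stab} is a version of the conditional uniqueness theorem of \cite{ALT}. Constructing solutions with a delayed drift is a device used in \cite{CKN}.

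\vskip 1em
Section \ref{sec:prelim} recalls the basic bounds and some standard inequalities. Section \ref{sec:apriori} contains the Lipschitz bound and the energy estimates that follow from it. Existence and uniqueness are proved in Section \ref{sec:GWP}.

\subsection*{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and $\nabla=(\pa_x,\pa_z)$. A subscript $x$, as in $H^r_x$, indicates a norm on $\T$ at fixed $z$. ``Smooth'' means smooth up to the boundary. The letter $M$ stands for an upper bound for $\|\omega_0\|_{L^\infty}$. Unless stated otherwise, constants $C$ depend only on $\alpha,\nu,\delta,T$ and on upper bounds for the norms in \eqref{eq:init}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic bounds}
Let $Pf\triangleq f-\int_0^1f\,\dd z$ be the orthogonal projection onto $\HH$, and let $Kf\triangleq P\int_0^zf\,\dd\zeta$. Then $K\pa_z=P$, so that $u=K\omega$. The operators $P$, $K$ and $w[\cdot]$ commute with horizontal Fourier multipliers, and
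\begin{equation}\label{eq:vertical}
|Kf|\le\int_0^1|f|\,\dd z,\qquad |w[f]|\le\int_0^1|\pa_xf|\,\dd z .
\end{equation}
For $u$ with values in $\HH$, the system \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:u}
\pa_tu+\nu\Lambda^\alpha u=-P(u\pa_xu+w\omega),\qquad w=w[u],
\end{equation}
the pressure being $p=-\int_0^1u^2\,\dd z$. Differentiation in $z$ gives
\begin{equation}\label{eq:omega}
\pa_t\omega+u\pa_x\omega+w\pa_z\omega+\nu\Lambda^\alpha\omega=0 .
\end{equation}

Let $b$ be a smooth vector field tangent to $\pa\Omega$. At a point where a smooth function $\theta$ attains its maximum over $\Omega$, we have $b\cdot\nabla\theta=0$ and $\Lambda^\alpha\theta\ge0$. This gives the maximum principle
\begin{equation}\label{eq:MP}
\pa_t\theta+b\cdot\nabla\theta+\nu\Lambda^\alpha\theta=F
\quad\Longrightarrow\quad
\|\theta(t)\|_{L^\infty}\le\|\theta(0)\|_{L^\infty}+\int_0^t\|F(s)\|_{L^\infty}\,\dd s .
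\end{equation}
By \eqref{eq:MP}, \eqref{eq:vertical} and the $L^2$ energy identity for \eqref{eq:omega}, smooth solutions satisfy
\begin{equation}\label{eq:basic}
|u|\le M,\qquad|\omega|\le M,\qquad\|\omega\|_{E^0}\le C .
\end{equation}

\subsection{Standard inequalities}
We use the classical product inequality (see \cite{KP}) and Agmon's inequality on $\T$:
\begin{align}
\|fg\|_{H^r_x}&\le C\big(\|f\|_{L^\infty_x}\|g\|_{H^r_x}+\|g\|_{L^\infty_x}\|f\|_{H^r_x}\big),\qquad r\ge0,\label{eq:product}\\
\|f\|_{L^\infty_x}&\le C\|f\|_{L^2_x}^{1-\frac1\alpha}\|f\|_{H^{\alpha/2}_x}^{\frac1\alpha}.\label{eq:Agmon}
\end{align}

The functions $e^{-|\xi|^\alpha}$ and $\xi e^{-|\xi|^\alpha}$ lie in $H^1(\R)$, so their inverse Fourier transforms are integrable. By scaling and periodization, the kernels of $e^{-\nu t\Lambda^\alpha}$ and $\pa_xe^{-\nu t\Lambda^\alpha}$ have $L^1(\T)$ norms at most $C$ and $Ct^{-1/\alpha}$, respectively. Hence, if $\pa_t\theta+\nu\Lambda^\alpha\theta=F$ and $\theta(0)=\theta_0$, Duhamel's formula gives
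\begin{equation}\label{eq:Duhamel}
\|\pa_x\theta(t)\|_{L^\infty}\le C\min\big\{\|\pa_x\theta_0\|_{L^\infty},\,t^{-\frac1\alpha}\|\theta_0\|_{L^\infty}\big\}
+C\int_0^t(t-s)^{-\frac1\alpha}\|F(s)\|_{L^\infty}\,\dd s .
\end{equation}

\begin{lemma}[Singular Gr\"onwall inequality]\label{lem:Gronwall}
Let $A,\eps\ge0$ and $1\le r\le\infty$. Let $f\ge0$ be bounded and measurable on $[0,T]$, set $f(t)=0$ for $t<0$, and suppose that
\[
f(t)\le g(t)+A\int_0^t(t-s)^{-\frac1\alpha}\big(f(s)+f(s-\eps)\big)\,\dd s,\qquad0<t\le T .
\]
Then $\|f\|_{L^r(0,T)}\le C\|g\|_{L^r(0,T)}$, where $C$ depends only on $A$, $\alpha$ and $T$.
\end{lemma}
\begin{proof}
Since $\alpha>1$, there is $\lambda>0$ with $A\int_0^\infty e^{-\lambda t}t^{-1/\alpha}\,\dd t\le\frac14$. Young's convolution inequality gives $\|e^{-\lambda t}f\|_{L^r}\le\|g\|_{L^r}+\frac12\|e^{-\lambda t}f\|_{L^r}$.
\end{proof}

For $y\in\R$, define the horizontal translation and the first and second differences by
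\[
\tau_yf(x,z)\triangleq f(x+y,z),\qquad\Delta_yf\triangleq\tau_yf-f,\qquad D_yf\triangleq\tau_yf-2f+\tau_{-y}f .
\]

\begin{lemma}[Differences]\label{lem:diff}
Let $s,s_2\in(0,2)$ and $s_1\in(0,1)$. There are constants $c_s>0$ and $C=C(s_1,s_2)$ such that, for smooth $f$ and $g$,
\begin{gather}
\langle\Lambda^sf,\Lambda^sg\rangle=c_s\int_\R\langle D_yf,D_yg\rangle\frac{\dd y}{|y|^{1+2s}},\label{eq:diff1}\\
\int_\R\|\Delta_yf\|\,\|D_yg\|\frac{\dd y}{|y|^{1+s_1+s_2}}\le C\|f\|_{s_1}\|g\|_{s_2}.\label{eq:diff2}
\end{gather}
\end{lemma}
\begin{proof}
The symbols of $\Delta_y$ and $D_y$ are $e^{i\xi y}-1$ and $2\cos(\xi y)-2$. Plancherel's theorem and the substitution $y\mapsto y/|\xi|$ give \eqref{eq:diff1}, and also $\int_\R\|\Delta_yf\|^2|y|^{-1-2s_1}\,\dd y=C\|\Lambda^{s_1}f\|^2$. The Cauchy--Schwarz inequality then gives \eqref{eq:diff2}.
\end{proof}

\section{A priori Lipschitz and energy bounds}\label{sec:apriori}
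Throughout this section, $u$ is a smooth solution on $[0,T]$ with values in $\HH$. We begin with the main estimate.

\begin{lemma}\label{lem:Lip}
There is a constant $C$, depending only on $\alpha,\nu,T$ and $M$, such that
\[
\int_0^T\|\pa_xu(t)\|_{L^\infty}\,\dd t\le C .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:vertical} and \eqref{eq:basic}, the right-hand side of \eqref{eq:u} is at most $4M\|\pa_xu\|_{L^\infty}$ in absolute value. So \eqref{eq:Duhamel} yields
\[
\|\pa_xu(t)\|_{L^\infty}\le CMt^{-\frac1\alpha}+CM\int_0^t(t-s)^{-\frac1\alpha}\|\pa_xu(s)\|_{L^\infty}\,\dd s .
\]
Now apply Lemma \ref{lem:Gronwall} with $r=1$ and $\eps=0$.
\end{proof}

The bound for the vertical derivative of the vorticity follows at once.

\begin{lemma}\label{lem:omegaz}
We have $\|\pa_z\omega\|_{E^0}\le C$.
\end{lemma}
\begin{proof}
The function $q\triangleq\pa_z\omega$ solves
\[
\pa_tq+u\pa_xq+w\pa_zq+\nu\Lambda^\alpha q=q\,\pa_xu-\tfrac12\pa_x(\omega^2).
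\]
Test this equation with $q$. By \eqref{eq:product} and $\alpha>1$,
\[
|\langle\pa_x(\omega^2),q\rangle|\le\|\omega^2\|_{\frac12}\|\Lambda^{\frac12}q\|\le CM\|\omega\|_{\frac\alpha2}\|\Lambda^{\frac\alpha2}q\| .
\]
Therefore
\[
\frac{\dd}{\dd t}\|q\|^2+\nu\|\Lambda^{\frac\alpha2}q\|^2\le2\|\pa_xu\|_{L^\infty}\|q\|^2+C\|\omega\|_{\frac\alpha2}^2 .
\]
Gr\"onwall's inequality applies by Lemma \ref{lem:Lip} and \eqref{eq:basic}.
\end{proof}

Finally, we propagate the horizontal regularity of $u$ and $\omega$.

\begin{lemma}\label{lem:frac}
With $\delta$ and $\rho$ as in \eqref{eq:exponents}, we have $\|u\|_{E^\delta}+\|\omega\|_{E^\rho}\le C$.
\end{lemma}
\begin{proof}
Let $(\theta,s)$ be either $(u,\delta)$ or $(\omega,\rho)$. In the second case we may assume $\rho>0$, since otherwise \eqref{eq:basic} suffices. Write the transport terms in divergence form. The pressure gradient is orthogonal to $\HH$, so in both cases
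\[
\frac12\frac{\dd}{\dd t}\|\Lambda^s\theta\|^2+\nu\|\Lambda^{s+\frac\alpha2}\theta\|^2
=-\langle\Lambda^s\pa_x(u\theta),\Lambda^s\theta\rangle-\langle\Lambda^s\pa_z(w\theta),\Lambda^s\theta\rangle\triangleq I_1+I_2 .
\]

For $I_1$, note that $|\theta|\le M$, and that $\|u\|_{s+\frac12}\le\|\theta\|_{s+\frac12}$ by \eqref{eq:vertical}. Thus \eqref{eq:product} gives
\[
I_1\le\|u\theta\|_{s+\frac12}\|\theta\|_{s+\frac12}\le CM\|\theta\|_{s+\frac12}^2 .
\]

For $I_2$, use \eqref{eq:diff1} and the identity
\[
D_y(w\theta)=w\,D_y\theta+\Delta_yw\,\tau_y\theta+\Delta_{-y}w\,\tau_{-y}\theta .
\]
For the first term, integration by parts in $z$ gives
\[
-\langle\pa_z(wD_y\theta),D_y\theta\rangle=\frac12\int_\Omega\pa_xu\,(D_y\theta)^2\dxdz .
\]
The other two terms contribute equally, by the symmetry $y\mapsto-y$. Hence
\[
I_2\le\frac12\|\pa_xu\|_{L^\infty}\|\Lambda^s\theta\|^2+2c_sR,\qquad
R\triangleq\int_\R\big|\langle\pa_z(\Delta_yw\,\tau_y\theta),D_y\theta\rangle\big|\frac{\dd y}{|y|^{1+2s}} .
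\]
To bound $R$ we use $\|\Delta_yw\|\le\|\Delta_y\pa_xu\|$, which follows from \eqref{eq:vertical}.

If $\theta=u$, then $\pa_z(\Delta_yw\,\tau_yu)=-\Delta_y\pa_xu\,\tau_yu+\Delta_yw\,\tau_y\omega$. Since $\frac12<\delta\le1$, we may apply \eqref{eq:diff2} with $(s_1,s_2)=(\delta-\frac12,\delta+\frac12)$, and obtain
\[
R\le2M\int_\R\|\Delta_y\pa_xu\|\,\|D_yu\|\frac{\dd y}{|y|^{1+2\delta}}\le CM\|u\|_{\delta+\frac12}^2 .
\]

If $\theta=\omega$, then $\alpha<\frac32$. By \eqref{eq:exponents}, the numbers $\delta+\frac\alpha2-1$ and $\frac\alpha2$ lie in $(0,1)$, and their sum is at least $2\rho$. So we can write $2\rho=s_1+s_2$ with $0<s_1\le\delta+\frac\alpha2-1$ and $0<s_2\le\frac\alpha2$. Integrating by parts in $z$ and applying \eqref{eq:diff2}, we obtain
\[
R\le M\int_\R\|\Delta_y\pa_xu\|\,\|D_y\pa_z\omega\|\frac{\dd y}{|y|^{1+2\rho}}\le CM\|u\|_{\delta+\frac\alpha2}\|\pa_z\omega\|_{\frac\alpha2}.
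\]

Because $\alpha>1$, we have $CM\|\theta\|_{s+\frac12}^2\le\frac\nu2\|\Lambda^{s+\frac\alpha2}\theta\|^2+C'\|\theta\|^2$. Altogether,
\[
\frac{\dd}{\dd t}\|\Lambda^s\theta\|^2+\nu\|\Lambda^{s+\frac\alpha2}\theta\|^2\le\|\pa_xu\|_{L^\infty}\|\Lambda^s\theta\|^2+C(1+G),
\]
where $G=0$ if $\theta=u$, and $G=\|u\|_{\delta+\frac\alpha2}\|\pa_z\omega\|_{\frac\alpha2}$ if $\theta=\omega$. Lemma \ref{lem:Lip} and Gr\"onwall's inequality give the bound for $u$. That bound and Lemma \ref{lem:omegaz} give $\int_0^TG\,\dd t\le C$ in the second case, and the bound for $\omega$ follows in the same way.
\end{proof}

\section{Proof of Theorem \ref{thm:GWP}}\label{sec:GWP}
Section \ref{sec:apriori} gives a priori all the bounds in Theorem \ref{thm:GWP}. In particular, it gives \eqref{eq:BKM}, since $\rho+\frac\alpha2=\frac{3-\alpha}2$. At this point the proofs in \cite{TY,LT} appeal to \cite{ALT} for existence and uniqueness. We prove these directly instead.

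\subsection{Smooth data}
\begin{lemma}\label{lem:smooth}
If $u_0\in\HH$ is smooth, then \eqref{eq:main} has a smooth solution on $[0,T]$, with values in $\HH$ and initial value $u_0$.
\end{lemma}
\begin{proof}
For $\eps>0$, define $\omega$ and $u=K\omega$ by the delayed problem
\[
\pa_t\omega+b\cdot\nabla\omega+\nu\Lambda^\alpha\omega=0,\qquad\omega(0)=\omega_0,\qquad b\triangleq(v,w[v]),\qquad v(t)\triangleq u(t-\eps),
\]
with $u=\omega=0$ for $t<0$. On each interval $[n\eps,(n+1)\eps]$ this is a linear equation with a known smooth drift, so it has a smooth solution. (Extend the drift and the datum smoothly and $2$-periodically in $z$, and use the usual Galerkin scheme; the term $\nu\Lambda^\alpha$ has a favorable sign in every $H^k$ estimate.) Since $b$ is tangent to $\pa\Omega$, \eqref{eq:MP} shows that $|\omega|$, $|u|$, $|\pa_zv|$ and $|v|$ are at most $M$. In the rest of this proof, constants may depend on $k$ and on higher norms of $u_0$, but not on $\eps$.

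We first repeat the proof of Lemma \ref{lem:Lip}. We have
\[
b\cdot\nabla\omega=\pa_z\big(v\pa_xu+w[v]\omega\big)+\omega\pa_xv-\pa_zv\,\pa_xu,
\]
so applying $K$ to the equation gives
\begin{equation}\label{eq:udelay}
\pa_tu+\nu\Lambda^\alpha u=-P\big(v\pa_xu+w[v]\omega\big)-K\big(\omega\pa_xv-\pa_zv\,\pa_xu\big).
\end{equation}
The right-hand side is bounded by $3M(\|\pa_xu\|_{L^\infty}+\|\pa_xv\|_{L^\infty})$. By \eqref{eq:Duhamel} and Lemma \ref{lem:Gronwall} with $r=\infty$, we get $|\pa_xu|\le C$. Hence $|b|+|\pa_zb|\le C$.

Next we show by induction that $N_k(t)\triangleq\|\omega(t)\|_{C^k(\Omega)}\le C$ for every $k$. Let $k\ge1$ and assume $N_{k-1}\le C$. For $2\le j\le k$, the components of $\pa_z^jb=(\pa_z^jv,-\pa_x\pa_z^{j-1}v)$ are, up to sign, derivatives of $\omega(t-\eps)$ of order $j-1$. So $|\pa_z^jb|\le C$ for $0\le j\le k$. Moreover, $\|b(t)\|_{C^{k-1}}\le CN_k(t-\eps)$. The Leibniz rule now gives
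\begin{align*}
\|b\cdot\nabla\omega\|_{C^{k-1}}&\le C\big(\|b\|_{L^\infty}N_k+\|b\|_{C^{k-1}}N_{k-1}\big)\le C\big(N_k(t)+N_k(t-\eps)\big),\\
\big\|[\pa_z^k,b\cdot\nabla]\omega\big\|_{L^\infty}&\le CN_k(t).
\end{align*}
A derivative of $\omega$ of order $k$ is either $\pa_x\pa^\beta\omega$ with $|\beta|=k-1$, or $\pa_z^k\omega$. Estimate the former by \eqref{eq:Duhamel} with $\theta=\pa^\beta\omega$, and the latter by \eqref{eq:MP} with $\theta=\pa_z^k\omega$. This yields
\[
N_k(t)\le C+C\int_0^t(t-s)^{-\frac1\alpha}\big(N_k(s)+N_k(s-\eps)\big)\,\dd s,
\]
and Lemma \ref{lem:Gronwall} completes the induction.

By the equation, $\pa_t\omega$ is also bounded in every $C^k(\Omega)$. The Arzel\`a--Ascoli theorem provides a sequence $\eps\to0$ along which $u$ converges in $C([0,T];C^k(\Omega))$ for all $k$, and $v(t)$ has the same limit as $u(t)$ for each $t>0$. In the limit, \eqref{eq:udelay} becomes \eqref{eq:u}. Smoothness in time follows from that equation.
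\end{proof}

\subsection{Uniqueness}
\begin{lemma}\label{lem:stab}
Let $u$ and $\bar u$ be strong solutions. Suppose that $\pa_xu\in L^1(0,T;L^\infty)$ and $\omega=\pa_zu\in E^\rho$. Then
\[
\sup_{0\le t\le T}\|\bar u(t)-u(t)\|\le C\|\bar u(0)-u(0)\|,
\]
where $C$ depends only on $\alpha,\nu,T$ and on bounds for these two norms and for $\|\omega\|_{L^\infty(\Omega\times(0,T))}$.
\end{lemma}
\begin{proof}
The difference $v\triangleq\bar u-u$ solves
\[
\pa_tv+\nu\Lambda^\alpha v=-P\big(\bar u\pa_xv+w[\bar u]\pa_zv+v\pa_xu+w[v]\omega\big).
\]
For strong solutions, $\Lambda^\alpha v$ and all four products lie in $L^2(\Omega\times(0,T))$, so we may test with $v$. The first two products cancel by incompressibility, which leaves
\[
\frac12\frac{\dd}{\dd t}\|v\|^2+\nu\|\Lambda^{\frac\alpha2}v\|^2\le\|\pa_xu\|_{L^\infty}\|v\|^2+|\langle w[v],\omega v\rangle| .
\]
Let $\sigma\triangleq1-\frac\alpha2\in[0,\frac\alpha2)$. For every $z$ we have $\|w[v]\|_{H^{-\sigma}_x}\le\|v\|_{\frac\alpha2}$. By \eqref{eq:product}, \eqref{eq:Agmon}, H\"older's inequality in $z$, and Young's inequality,
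\begin{align*}
|\langle w[v],\omega v\rangle|&\le\|v\|_{\frac\alpha2}\int_0^1\|\omega v\|_{H^\sigma_x}\,\dd z
\le C\|v\|_{\frac\alpha2}\Big(\|v\|_\sigma+\|\omega\|_\sigma\|v\|^{1-\frac1\alpha}\|v\|_{\frac\alpha2}^{\frac1\alpha}\Big)\\
&\le\nu\|\Lambda^{\frac\alpha2}v\|^2+C\Big(1+\|\omega\|_\sigma^{\frac{2\alpha}{\alpha-1}}\Big)\|v\|^2 .
\end{align*}
Since $\sigma=\rho+\frac{\alpha-1}\alpha\cdot\frac\alpha2$, interpolation gives
\[
\|\omega\|_\sigma^{\frac{2\alpha}{\alpha-1}}\le\|\omega\|_\rho^{\frac2{\alpha-1}}\|\omega\|_{\rho+\frac\alpha2}^2\in L^1(0,T).
\]
The lemma follows from Gr\"onwall's inequality.
\end{proof}

\subsection{General data}
Let $u_0$ satisfy \eqref{eq:init}. Fix a nonnegative $\varphi\in C_c^\infty(-1,1)$ with integral one. For $0<\eps<\frac14$, set
\[
u_0^\eps(x,z)\triangleq P\iint\varphi(y)\varphi(\zeta)\,u_0\big(x-\eps y,\ \eps+(1-2\eps)z-\eps\zeta\big)\,\dd y\,\dd\zeta .
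\]
These functions are smooth, belong to $\HH$, and converge to $u_0$ in $L^2$. Their norms in \eqref{eq:init} are bounded uniformly in $\eps$. Let $u^\eps$ be the corresponding solutions from Lemma \ref{lem:smooth}. They satisfy \eqref{eq:basic} and Lemmas \ref{lem:Lip}--\ref{lem:frac} uniformly in $\eps$.

By Lemma \ref{lem:stab}, the family $u^\eps$ is Cauchy in $C([0,T];\HH)$ as $\eps\to0$. Its limit $u$ has initial value $u_0$, and it inherits all of these bounds by weak lower semicontinuity and Fatou's lemma. In $L^2(\Omega\times(0,T))$, $u^\eps\to u$ strongly and $w[u^\eps]\to w[u]$ weakly. We may therefore pass to the limit, in the sense of distributions, in the transport term $\pa_x(u^2)+\pa_z(wu)$ and in the pressure $-\int_0^1u^2\,\dd z$.

Since $\delta\ge\frac\alpha2$, the limit $u$ is a strong solution. It satisfies \eqref{eq:sol} and $\pa_xu\in L^1(0,T;L^\infty)$. By Lemma \ref{lem:stab}, every strong solution with initial value $u_0$ coincides with $u$. This proves Theorem \ref{thm:GWP}. \qed

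\end{document}
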